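\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,booktabs,longtable}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title{Projecting Fanos by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kasprzyk, Katzarkov, Przyjalkowski, and Sakovics showed by computer that the $98$ families of Fano threefolds with very ample anticanonical class have Gorenstein toric degenerations which are reached by simple projections from a few roots, and which carry toric Landau--Ginzburg models. We give a proof that needs no computer, no list of reflexive polytopes, and no mutations. We project first and smooth afterwards, which makes flatness automatic. One general argument supplies all the Landau--Ginzburg models.
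\end{abstract}
\maketitle

\section{Introduction}

Up to deformation, a del~Pezzo surface of degree at least three is a quadric or a projection of the anticanonically embedded plane. Smooth Fano threefolds, classified by Iskovskikh and Mori--Mukai~\cite{IP99,MM}, admit no such description, since some of them are irrational. Cheltsov--Katzarkov--Przyjalkowski~\cite{CKP13} proposed to project their toric degenerations instead, and did so for Picard rank one. Kasprzyk--Katzarkov--Przyjalkowski--Sakovics~\cite{KKPS} extended this to the $98$ families whose general member has very ample anticanonical class. We call these families \emph{very ample}.

As in~\cite{KKPS}, an \emph{F-projection} of an anticanonically embedded toric threefold is the projection from an invariant cDV point, from an invariant line, or from the tangent space at a smooth invariant point. The lines and conics from which we project will always lie in the smooth locus.

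\begin{theorem}\label{thm:main}
One can choose a Gorenstein toric Fano degeneration $T_\cF$ of each very ample family $\cF$ so that the following hold.
\begin{enumerate}
\item[(i)] The variety $T_\cF$ is an F-projection of another $T_{\cF'}$, unless $\cF$ is one of the fifteen families
\begin{gather}
\PP^3,\quad Q,\quad \textup{2--33},\quad \textup{2--36},\quad \textup{3--27};\label{five}\\
\textup{2--28, 3--9, 3--22, 3--28, 3--29, 4--11, 5--3, 6--1, 7--1, 8--1}.\label{ten}
\end{gather}
\item[(ii)] For $\cF$ in~\eqref{ten}, the variety $T_\cF$ is the projection of another $T_{\cF'}$ from a smooth invariant conic.
\item[(iii)] Each $T_\cF$ carries a toric Landau--Ginzburg model for $\cF$.
\end{enumerate}
\end{theorem}

Projections lower the degree, so we get fifteen trees of F-projections, which merge into five when conics are allowed. This proves \cite[Theorems~1.1 and~1.2]{KKPS} with the same roots. Our graph differs from the ones drawn there, and a single choice of degenerations serves for all the statements. Very ampleness is implicit in \cite[Theorem~1.1]{KKPS}. It cannot be dropped, being an open condition that holds for every Gorenstein toric Fano threefold.

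The proof in~\cite{KKPS} searches the $4319$ reflexive polytopes for projections. To recognise degenerations it combines the classifications of Galkin~\cite{Gal} and Christophersen--Ilten~\cite{CI} with mutations and machine calculations of tangent spaces to Hilbert schemes. Its Landau--Ginzburg models rest on the family-by-family calculation of periods in~\cite{CCGK}. Degenerations, without the projections, were also constructed by Prince~\cite{Pr}, and Corti--Hacking--Petracci~\cite{CHP} proved a general smoothing criterion. We use none of these results.

Our starting point is that a projection of a reflexive polytope is reflexive, of known degree (Lemma~\ref{lem:cut}). Once the degree is known, it suffices to see the monomials of the new polytope as limits of anticanonical sections (Lemma~\ref{lem:flat}), and these limits can be read off the classical descriptions of the families. We still have to visit every family. Four series contain $47$ of them, two more are roots, and each of the other $49$ takes one line of a table.

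Several ideas are borrowed. The chain from $\PP^3$ to $V_2$ is from~\cite{CKP13}. Comparing Hilbert functions is standard for Newton--Okounkov degenerations~\cite{An}. Degenerating equations to binomials is a method of~\cite{DH,KKPS,Pr}, and smoothing unions of lines is classical~\cite{HH}. The nodal models that we use for prime threefolds are known~\cite{KuP}. Proposition~\ref{prop:LG} adapts an argument of Nishinou--Nohara--Ueda~\cite{NNU} and Galkin--Mikhalkin~\cite{GM}.

\medskip

Section~\ref{sec:links} treats projections, Section~\ref{sec:LG} Landau--Ginzburg models, and Section~\ref{sec:deg} degenerations. The four series occupy Section~\ref{sec:series}. Section~\ref{sec:graph} contains the table and finishes the proof.

\subsection{Notation}
We work over $\CC$. The degree of a threefold is $(-K)^3$. We write $Q$ for the quadric, $V_n$ for the del~Pezzo threefold of degree $8n$, and $X_d$ for the threefold of rank one, index one, and degree $d$. In particular $V_8=\PP^3$, $V_7$ is 2--35, and $V_6$ is 2--32. The other families have their Mori--Mukai numbers, except that, as in~\cite{KKPS}, 4--2 is the family of degree $26$ and the later numbers of rank four are shifted by one.

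\subsection{Quoted results}
We use the classification~\cite{IP99,MM}, including the standard descriptions, degrees, and Hodge numbers of the families. Beyond textbook material we need the following.
\begin{enumerate}
\item[(A)] A terminal Gorenstein Fano threefold has a smoothing~\cite{Na}, of the same Picard rank~\cite{JR}.
\item[(B)] The blow-up of $\PP^3$ along a general rational quintic, or a general sextic of genus two, has $-K$ nef and big but not ample, and its anticanonical morphism is small~\cite[Theorem~1.1]{BL}.
\item[(C)] Rational curves of a given class on a rational homogeneous variety form an irreducible family~\cite{KP}.
\item[(D)] Let $L$ be a monotone Lagrangian torus in a Fano manifold $X$, and let $f$ be the Laurent polynomial that counts Maslov index two discs through a point of $L$ by boundary class. For $k\ge2$ the constant term of $f^k$ is $k!\langle\psi^{k-2}\mathrm{pt}\rangle_k$, where the Gromov--Witten invariant counts rational curves of anticanonical degree $k$~\cite[Theorem~1.1]{To}.
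\end{enumerate}
Tonkonog's theorem~(D) is quoted from a preprint. Only part~(iii) of Theorem~\ref{thm:main} depends on it.

\section{Basic links}\label{sec:links}

Let $N$ and $M$ be dual lattices of rank three. A reflexive polytope $P\subset N_\QQ$ has dual $\Delta=\{m\mid\langle m,n\rangle\ge-1\text{ for all }n\in P\}$ and defines a Gorenstein toric Fano threefold $T$, say of degree $d$. The cone over a unimodular triangulation of $\partial\Delta$ is a unimodular triangulation of $\Delta$. Hence the monomials $\Delta\cap M$ generate the anticanonical ring of $T$, whose Hilbert function is
\[
h_d(k)=\tfrac{d}{12}k(k+1)(2k+1)+2k+1.
\]
In particular $\Delta$ has $d/2+3$ lattice points. By Riemann--Roch and Kawamata--Viehweg vanishing, $h^0(-kK_X)=h_d(k)$ for every smooth threefold $X$ of degree $d$ with $-K_X$ nef and big.

\begin{definition}
A \emph{centre} on $T$ is one of the following:
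\begin{enumerate}
\item[(o)] a fixed point whose toric chart is $x^2=yzw$, or $xy=z^kw^l$ with $k+l\ge2$ (these points are cDV);
\item[(l)] an invariant line in the smooth locus;
\item[(c)] an invariant irreducible conic in the smooth locus;
\item[(p)] the tangent space at a smooth fixed point which lies on no invariant line.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cut}
The projection of $T$ from a centre is an anticanonically embedded Gorenstein toric Fano threefold, of degree $d-2$, $d-4$, $d-6$, or $d-8$ respectively. The polytope $P$ gains the point $u+v$ if the centre is the curve of an edge $[u,v]$, or the node of a parallelogram with diagonal $[u,v]$. It gains $u+v+w$ if the centre is the tangent space at the point of a triangle $[u,v,w]$.
\end{lemma}

\begin{proof}
The projection retains the monomials that vanish on the centre. In the chart of a smooth triangle $[u,v,w]$, the monomial $x^iy^jz^k$ pairs with $u,v,w$ to $i-1,j-1,k-1$. So $\langle m,u+v\rangle\ge-1$ means $i+j\ge1$, and $\langle m,u+v+w\rangle\ge-1$ means $i+j+k\ge2$. These inequalities select the retained monomials. The cutting planes meet the edges of $\Delta$ in lattice points: in cases (l) and (c) because both ends of the curve are smooth, and in case (p) because the three edges have length at least two.

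In the chart $xy=z^kw^l$ the origin of $M$ is $zw$. Take for $n$ the weights $(1,k+l-1,1,1)$ and $(k+l-1,1,1,1)$, which for a node both equal $u+v$. The inequalities $\langle m,n\rangle\ge-1$ cut off the simplices $\conv(1,x,z,w)$ and $\conv(1,y,z,w)$. In the chart $x^2=yzw$ the origin is $x$, and the weight $(3,2,2,2)$ cuts off $\conv(1,y,z,w)$. These simplices lie in $\Delta$, since the monomials of $\Delta$ generate the chart.

In all cases what remains is a lattice polytope defined by inequalities $\langle m,n\rangle\ge-1$ with $n\in N$, so it is reflexive. We have lost $1$, $2$, $3$, or $4$ lattice points, which gives the degree.
\end{proof}

\begin{remark}\label{rem:test}
Suppose that $P$ is given as the convex hull of some \emph{generators}. The points of $-\Delta$ are the linear forms $\varphi$ that are at most $1$ on every generator; call them admissible. Centres are then recognised as follows.
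\begin{itemize}
\item Generators $u,v,w$ forming a basis give a centre (p) if the forms with values $(1,1,1)$, $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$ on them are admissible.
\item For two generators $u,v$, list the integral admissible forms with $\varphi(u)=\varphi(v)=1$. Suppose that there are two (three), and that each extreme one equals $1$ on exactly three generators, which form a basis. Then we have a centre (l) (respectively (c)).
\item If there is just one such form, and it equals $1$ exactly on the vertices of a unit parallelogram with diagonal $[u,v]$, we have a node.
\end{itemize}
\end{remark}

\section{Toric Landau--Ginzburg models}\label{sec:LG}

The anticanonically embedded members of a family $\cF$ form an irreducible subset of the Hilbert scheme. We call $T$ a \emph{degeneration} of $\cF$ if it lies in the closure of this subset. Then $T$ and any given embedded member are fibres of a flat family over an irreducible curve.

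\begin{definition}[{\cite[\S3]{KKPS}}]
A \emph{toric Landau--Ginzburg model} carried by the degeneration $T$ is a Laurent polynomial $f$ such that:
\begin{enumerate}
\item[(i)] the constant term of $f^k$ is $0$ for $k=1$, and $k!\langle\psi^{k-2}\mathrm{pt}\rangle_k$ for $k\ge2$;
\item[(ii)] the fibres of $f\colon(\CC^\times)^3\to\CC$ have trivial dualising sheaf;
\item[(iii)] the Newton polytope of $f$ is $P$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:LG}
Every Gorenstein toric Fano degeneration of a family carries a toric Landau--Ginzburg model.
\end{proposition}

\begin{proof}
Let $X_t$ be an embedded smoothing of $X_0=T$ in the projective space with coordinates $z_m$, $m\in\Delta\cap M$. Choose $\lambda_m>0$ with $\sum\lambda_m=1$ and $\sum\lambda_mm=0$. Use the Fubini--Study form of $\sum\lambda_m|z_m|^2$, scaled so that lines have area one. The Lagrangian torus $\Lambda$ on which all $|z_m|$ are equal meets $T$ in a Lagrangian torus $L_0$ with $H_1(L_0)=N$. Symplectic parallel transport gives Lagrangian tori $L_t\subset X_t$ for small $t>0$.

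A holomorphic disc in $T$ with boundary on $L_0$, of class $v\in N$, has as coordinates Blaschke products $B_m$ without a common zero~\cite{CO}. Winding numbers give $\deg B_m=\deg B_0+\langle m,v\rangle$. The area of the disc is therefore the integer $\sum\lambda_m\deg B_m=\deg B_0$. If the area is one, then $\langle m,v\rangle\ge-1$ for all $m$, so $v\in P$.

If moreover $v$ is a vertex, then $B_m$ is constant for $m$ in the dual facet. So the disc is $\{|z|\le1\}\times\{\mathrm{pt}\}$ in the chart $\CC\times(\CC^\times)^2$ of $v$. These standard discs are regular, have Maslov index two, and exactly one of class $v$ passes through each point of $L_0$. Their transports, together with the closed classes, span $H_2(X_t,L_t;\QQ)$. As $X_t$ is anticanonically embedded, $L_t$ is monotone. Let $f$ be its disc potential, which does not depend on $t$.

Compute $f$ with generic almost complex structures which extend to projective space and tend to the standard one as $t\to0$. An ambient isotopy carrying $L_t$ back to $L_0\subset\Lambda$ lets us apply Gromov compactness. Discs of area one and boundary class $v\ne0$ converge to a stable disc in $T$. All areas in the limit are integers, so it is a single disc. Hence $x^v$ occurs in $f$ only if $v\in P$. If $v$ is a vertex, the limit is the standard disc, and the implicit function theorem shows that the coefficient is $\pm1$. This proves~(iii).

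The constant term of $f$ is the degree of the evaluation map to $L_t$ from a circle bundle over the two-dimensional space of discs with $v=0$. This map is null-homotopic on the fibres. As $L_t$ is a torus, it factors through the base up to homotopy, so its degree is zero. Now (i) follows from~(D), and (ii) is adjunction.
\end{proof}

\section{Toric degenerations}\label{sec:deg}

\subsection{Flatness}

\begin{lemma}\label{lem:flat}
Let $T$ have degree $d$. Let $\cU$ be a flat family of threefolds over a smooth pointed curve, not necessarily proper, with sections $s_m$, $m\in\Delta\cap M$, of a line bundle. Assume that:
\begin{enumerate}
\item[(i)] $\cU_0$ contains the torus of $T$, and there $s_m$ is the monomial $m$;
\item[(ii)] for $t\ne0$, the fibre $\cU_t$ is open in a smooth projective threefold $X_t$ of degree $d$ with $-K$ nef and big, and the $s_m$ are anticanonical sections of $X_t$.
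\end{enumerate}
Then $T$ is the flat limit of the anticanonical models of the $X_t$.
\end{lemma}

\begin{proof}
Linear independence is an open condition. So for general $t$ the products of $k$ of the $s_m$ span at least $h_d(k)$ dimensions, that is, all of $H^0(-kK_{X_t})$. Thus the $s_m$ embed the anticanonical model. The flat limit contains $T$ and has the same Hilbert polynomial, so it is $T$.
\end{proof}

If the torus of $T$ is cut out transversally by equations in a smooth variety, we obtain such a $\cU$ by moving the equations to general ones.

\subsection{Blow-ups}
Let $Y$ be a toric Fano threefold with at most nodes, with a smoothing $Y_t$. A \emph{diagram} on $Y$ is a set of invariant curves, with \emph{cuts} at some smooth fixed points and \emph{marks} at others. Glue the curves wherever they meet, except at the cuts, and insert a contracted $\PP^1$ where three are glued. This gives a nodal curve $\Gamma$ and a map $g\colon\Gamma\to Y$.

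A \emph{smoothing} of the diagram is a deformation of $g$ to embeddings of smooth curves $C_t\subset Y_t$, with distinct points tending to the marks. A point is required to lie on $C_t$ if its mark lies on $g(\Gamma)$. Let $X_t$ be the blow-up of these points and then of $C_t$.

\begin{lemma}\label{lem:diagram}
Suppose that $-K_{X_t}$ is nef and big, and that $T$ has the same degree as $X_t$. Suppose that every vertex of $P$ has one of the following forms, where $u,v,w$ are ray generators of $Y$:
\begin{enumerate}
\item[(a)] $u$;
\item[(b)] $u+v$, where $[u,v]$ is the edge of a curve, or a diagonal of a node, contained in $g(\Gamma)$;
\item[(c)] $u+v+w$, where the smooth point $[u,v,w]$ is marked, is cut, or lies on three curves of the diagram;
\item[(d)] $2u+v+w$, where the curve $[v,w]$ is cut away from $[u,v]\cup[u,w]$ at that point;
\item[(e)] $2u+2v+w$, where that point is marked twice and lies on just one curve $[u,v]$ of the diagram.
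\end{enumerate}
Then $T$ is the flat limit of the anticanonical models of the $X_t$.
\end{lemma}

\begin{proof}
The space $H^0(-K_{X_t})$ consists of the anticanonical sections of $Y_t$ that vanish on $C_t$ and are singular at the chosen points. We claim that the monomials of any limit of such sections satisfy $\langle m,n\rangle\ge-1$ for all the listed $n$. This is clear for (a) and~(b). For (c) it says that the limit is singular at the point, which holds at a mark and where three curves meet.

At a cut, two branches with ideals $I',I''$ are limits of disjoint curves. The total spaces of the branches meet in a non-empty finite scheme $Z$. Restrict the sequence $0\to\cO_{C'\cup C''}\to\cO_{C'}\oplus\cO_{C''}\to\cO_Z\to0$ to $t=0$. The $t$-torsion of $\cO_Z$ gives an embedded point, so the limit ideal is strictly smaller than $I'\cap I''$. It contains $I'I''$, which is $(x,y)(x,z)$ or $(x,yz)(y,z)$ and has colength one in $I'\cap I''$. So the limit ideal equals $I'I''$. This gives the rest of (c), and~(d).

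In case (e), take coordinates with $C_t=\{x=y=0\}$. The coefficients of $x$ and $y$ have two zeros on $C_t$, so their limits are divisible by $z^2$. This proves the claim.

The limit of $H^0(-K_{X_t})$ therefore lies in the span of $\Delta\cap M$. The dimensions agree, so Lemma~\ref{lem:flat} applies.
\end{proof}

\section{Computing projections}\label{sec:series}

In this section we give $\Delta$ by its monomials. Each step is a projection by Lemma~\ref{lem:cut}, and each degeneration follows from Lemma~\ref{lem:flat}.

\subsection{Del Pezzo threefolds and their double covers}\label{sec:dP}
Let $H_8$ be the set of quadratic monomials in $x,y,z,w$. Obtain $H_7,\dots,H_2$ by deleting in turn
\[
x^2,\quad y^2,\quad z^2,\quad xw,\quad yw,\quad zw.
\]
Each is a smooth vertex when it is deleted. This is clear for the first three. The chart at $xw$ has coordinates $y/w,z/w,w/x$, and the last two cases are symmetric. Let $Y_n$ be given by $\Delta=2\conv H_n$. All edges have even length, so $Y_n\dashrightarrow Y_{n-1}$ is a projection of type~(p).

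Here $Y_8=\PP^3$ and $Y_7=V_7$. Since $H_6=\{y,z,w\}\cdot\{x,z,w\}$, the variety $Y_6$ is a hyperplane section of $\PP^2\times\PP^2$. Up to sign, $H_5$ consists of the non-zero minors of
\[
\begin{pmatrix}w&x&0&0&z\\0&0&y&w&z\end{pmatrix},
\]
so $Y_5$ is the linear section $p_{12}=p_{34}=p_{15}+p_{45}=0$ of $\mathrm{Gr}(2,5)$. The others are
\begin{align*}
Y_4\subset\PP^5&:\quad (xy)(zw)=(xz)(yw),\qquad (yw)(zw)=(yz)(w^2);\\
Y_3\subset\PP^4&:\quad (yz)(xz)(w^2)=(zw)^2(xy);\\
Y_2\subset\PP(1,1,1,1,2)&:\quad (xyzw)^2=(xy)(yz)(xz)(w^2).
\end{align*}
So $Y_n$ is a degeneration of $V_n$.

Now adjoin $v$ with $v^2=xyzw$, and let $Y_n'$ have the monomials $H_n\cup\{v\}$. The last equation above shows that $Y_8'\cong Y_2$. The divisor of $xyzw$ on $Y_n$ is the reduced toric boundary. Over a smooth fixed point, $v^2$ is thus the product of the three local coordinates. Hence $Y_n'\dashrightarrow Y_{n-1}'$ is a projection of type~(o). Moving the equations gives the double cover of $V_n$ branched in an anticanonical divisor. For $n=7,\dots,2$ it belongs to 2--8, 2--6, $X_{10}$, $X_8$, $X_6$, $X_4$ respectively.

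\subsection{Projections of the cubic}\label{sec:cubic}
Write $Y_3$ as $x_1x_2x_3=y^2z$. Its polytope consists of all quadratic monomials. Delete them as follows:
\[
V_3\xrightarrow{x_1^2}\text{2--15}\xrightarrow{x_2^2}\text{2--12}\xrightarrow{x_1x_2}\text{2--11}\xrightarrow{x_3^2}\text{2--9},
\qquad \text{2--12}\xrightarrow{x_3^2}X_{18}.
\]
The chart at $x_i^2$ is $x_jx_k=y^2z$. The chart at $x_1x_2$ is the node generated by $y/x_1,y/x_2,z/x_1,z/x_2$. So all five steps are of type~(o).

The monomials for 2--11 are the quadrics through the line $x_3=y=z=0$. Move the cubic to a general one through this line. The monomials for 2--9 are $\{x_3,y,z\}\cdot\{x_1,x_2,y,z\}$. They are the forms of bidegree $(1,1)$ on the subvariety $yz'=zy'$, $x_3x_1x_2=z'y^2$ of $\PP^2_{x_3,y',z'}\times\PP^3$. General equations of these bidegrees define 2--9.

For 2--15, eliminate $x_1$ and multiply by $x_2x_3$. We get the quartics on $\PP^3$ in the ideal $(x_2x_3,y^2z)$, which we move to a general complete intersection of a quadric and a cubic.

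For 2--12 and $X_{18}$ the quartics must also be singular at one, respectively both, of the coordinate points of $x_2$ and $x_3$. Move the quadric among those through these points, and the cubic among those singular there. We get a sextic with one or two nodes. Its normalisation has genus three or two, so the map to $\PP^3$ is non-special and deforms to a general embedding. By the argument for cuts in Lemma~\ref{lem:diagram}, limits of quartics through the embedded curves are singular at the nodes. Counting dimensions, their limit at the toric curve is our space of monomials. In genus three the blow-up is 2--12. In genus two its anticanonical model is terminal of rank one and degree $18$ by~(B), so it smooths to $X_{18}$ by~(A).

\subsection{Bundles over the plane}\label{sec:plane}
Let $W_0$ be the set of quadratic monomials in $x,y,z$. Obtain $W_1,\dots,W_4$ by deleting $q=y^2,z^2,xy,xz$ in turn. Let $t,t_0,t_1$ have degree two, and consider the monomials
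\[
E_k=\{x,y,z\}\cdot(W_k\cup\{t\})^2,\qquad
E_k'=\{x,y,z\}\cdot(W_k\cup\{t_0,t_1\}),\quad\text{where }t_0t_1=x^2yz.
\]
Then $E_0$ defines $\PP(\cO\oplus\cO(2))$, which is 2--36. We obtain $E_0'$ by a projection in Section~\ref{sec:graph}.

At the four steps put $(\ell,u,v)=(y,\frac xy,\frac zy)$, $(z,\frac xz,\frac yz)$, $(y,\frac xy,\frac zx)$, $(z,\frac xz,\frac yx)$. The sets $\{x,y,z\}/\ell$ and $W_k/q$ consist of monomials in $u,v$, and the second contains $u$ and $v$. So $q^2\ell$ is a smooth vertex of $E_k$, with coordinates $u,v,t/q$ and edges of length at least two. Projection~(p) from it leaves $E_{k+1}$. Similarly, at the vertex $q\ell$ of $E_k'$ the product $(t_0/q)(t_1/q)$ is $u^2v$ or $uv$. Projection~(o) from it leaves $E_{k+1}'$.

The set $W_k$ spans the quadrics in the ideal $(1)$, $(x,z)$, $(x,yz)$, $(x^2,xz,yz)$, or $(x^2,yz)$. The generators of this ideal give a split bundle $G_k$ on $\PP^2$. Their syzygies cut out the torus of $E_k$ in $\PP(G_k\oplus\cO)$. The syzygies and the equation $t_0t_1=(x^2)(yz)$ cut out the torus of $E_k'$ in $\PP(G_k\oplus\cO^2)$.

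Let $\xi$ be the tautological class and $h$ the class of a line. The extra equation has class $2\xi$. The monomials have classes $2\xi+h$ and $\xi+h$, which are anticanonical by adjunction. General equations give the following families.

\begin{center}\small
\begin{tabular}{cllll}\toprule
$k$&$G_k$&Syzygies&Smoothing of $E_k$&Smoothing of $E_k'$\\\midrule
0&$\cO(2)$&none&2--36&3--9: $t_0t_1=$ plane quartic\\
1&$\cO(1)^2$&$\xi$&2--34: $\PP^1\times\PP^2$&2--18: double cover of $\PP^1\times\PP^2$\\
2&$\cO(1)\oplus\cO$&$\xi+h$&2--31: $Q$ blown up in a line&2--16: $V_4$ blown up in a conic\\
3&$\cO^3$&$\xi+h$, $\xi+h$&2--27: $(1,1)^2$ in $\PP^2\times\PP^3$&2--13: $(1,1)^2,(0,2)$ in $\PP^2\times\PP^4$\\
4&$\cO^2$&$\xi+2h$&2--24: $(2,1)$ in $\PP^2\times\PP^2$&3--3: $(2,1),(0,2)$ in $\PP^2\times\PP^3$\\\bottomrule
\end{tabular}
\end{center}

\subsection{Del Pezzo fibrations}\label{sec:fib}
From the square $[-1,1]^2$ delete in turn the smooth vertices $(1,-1)$, $(-1,1)$, $(1,1)$, $(0,-1)$, $(-1,0)$. Moving the blown-up points shows that the resulting toric surfaces are degenerations of the del~Pezzo surfaces of degrees $7,\dots,3$. Multiplying by $\PP^1$ gives projections of type~(c):
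\[
\text{3--27}\to\text{4--11}\to\text{5--3}\to\text{6--1}\to\text{7--1}\to\text{8--1}.
\]

Let $u_0,\dots,u_5$ be the points $(0,0),(1,0),(0,1),(-1,-1),(-1,0),(0,-1)$. As monomials they satisfy
\begin{equation}\label{rel}
u_1u_4=u_0^2,\qquad u_2u_3=u_0u_4,
\end{equation}
and $u_2u_5=u_0^2$. The monomials of 6--1 are $u_is^j$ with $|j|\le1$. Delete them as follows:
\[
\text{6--1}\xrightarrow{u_3s^{-1},\ u_5s^{-1}}\text{4--2}\xrightarrow{u_4s^{-1}}\text{3--8}\xrightarrow{u_5,\ u_5s}\text{3--5}.
\]
The first step is of type~(l), as $u_3$ and $u_5$ are adjacent smooth vertices of the pentagon. The second is from the node with neighbours $u_2s^{-1},u_3,u_0s^{-1},u_4$. The third is of type~(l): the chart at $u_5s$ is unchanged, and $u_5$ is a smooth vertex with neighbours $u_5s,u_3,u_1s^{-1}$.

For 4--2, use $u_0,u_1,u_2,u_4$ as coordinates on the quadric cone $u_1u_4=u_0^2$. Let $R$ be the conic $u_2=0$, parametrised by $(u_4,u_0,u_1)=(\alpha^2,\alpha\beta,\beta^2)$. Multiplied by $su_2$, the monomials become the anticanonical sections of $\PP^1\times(\text{cone})$ that vanish on the curve $s\alpha^2\beta=0$ in $\PP^1\times R$. Move the cone to a smooth quadric through $R$, and the curve to a general one in its class. We get a curve of tridegree $(3,1,1)$ in $(\PP^1)^3$, whose blow-up is 4--2.

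For 3--8, multiply by $su_1u_2$. We get the forms of bidegree $(2,3)$ on $\PP^1\times\PP^2_{u_0,u_1,u_2}$ in the ideal $(u_1u_2,su_0^2)$. The blow-up of a general complete intersection of bidegrees $(0,2)$ and $(1,2)$ is 3--8.

From now on the monomials are $u_is^j$ with $i\le4$ and $j$ in an interval $I_i$. We write $*$, $+$, $-$ for $[-1,1]$, $[0,1]$, $[-1,0]$.

\begin{center}\small
\begin{tabular}{llccccclc}\toprule
Family&From&$I_0$&$I_1$&$I_2$&$I_3$&$I_4$&Centre&$b$\\\midrule
3--5&&$*$&$*$&$*$&$+$&$+$&&$3,3$\\
3--4&3--5&$*$&$*$&$-$&$+$&$+$&$xy=z^2$&$3,2$\\
$X_{16}$&3--4&$*$&$*$&$-$&$+$&$0$&$xy=zw$&$2,2$\\
3--2&$X_{16}$&$*$&$*$&$-$&$+$&$\varnothing$&$xy=zw$&$4$\\
2--10&3--4&$*$&$-$&$-$&$+$&$+$&$xy=z^3w$&$2,2$\\
$X_{14}$&2--10&$*$&$-$&$-$&$+$&$0$&$xy=zw$&$1,2$\\
2--5&$X_{14}$&$*$&$-$&$-$&$+$&$\varnothing$&$xy=zw$&$3$\\
2--7&2--10&$-$&$-$&$-$&$+$&$+$&$xy=z^2w$&$1,2$\\
$X_{12}$&2--7&$-$&$-$&$-$&$+$&$0$&$xy=z^2w^2$&$1,1$\\
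2--4&$X_{12}$&$-$&$-$&$-$&$+$&$\varnothing$&$xy=zw$&$2$\\
3--1&2--7&$-$&$0$&$-$&$+$&$+$&$xy=z^3w$&$0,2$\\\bottomrule
\end{tabular}
\end{center}

Each row deletes one monomial. If this is the upper (lower) end of a longer interval, its chart is generated by $s^{-1}$ (respectively $s$) and the upper (lower) ends of the other intervals. The stated equation then follows from~\eqref{rel}. If it is the only point of $I_4$, the chart is the node with neighbours $u_2,u_2s^{-1},u_3,u_3s$.

Let $a_i$ be the length of $I_i$. Regard the $u_i$ as fibre coordinates on $\PP(\bigoplus\cO(a_i))$ over $\PP^1$, with tautological class $H$ and fibre $F$. The torus is cut out by~\eqref{rel}, or by $u_1u_2u_3=u_0^3$ if $I_4$ is empty. These equations have classes $2H-bF$ or $3H-bF$, with $b$ as listed. As $\sum b=\sum a_i-2$, the anticanonical class is $H$. General equations give the following threefolds.
\begin{itemize}
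\item For 2--4 and 2--7 we get $(1,3)$ in $\PP^1\times\PP^3$, and $(1,2),(0,2)$ in $\PP^1\times\PP^4$.
\item For 2--5 and 2--10 the bundle is the blow-up of $\PP^4$ or $\PP^5$ in a subspace of codimension two, and the equations are pulled back. We get $V_3$ or $V_4$ blown up in a linear section.
\item For 3--1 the second equation is a constant quadric surface. The first gives a double cover of $(\PP^1)^3$ branched in a divisor of tridegree $(2,2,2)$.
\item For 3--4 the first equation can be written $u_0u_3=u_1u_2$, which defines $\PP^1\times\mathbb{F}_1$. The second gives its double cover branched in the pull-back of a $(2,2)$ divisor on $\PP^1\times\PP^2$.
\item For 3--5 the equations are linear in $u_3,u_4$. They define the blow-up of $\PP^1\times\PP^2$ where a $2\times3$ matrix, with columns of bidegrees $(0,1),(0,1),(1,2)$, drops rank. This is a curve of bidegree $(5,2)$ lying over a conic.
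\item For 3--2 the cubic lies in the ideal $(u_0,u_1)$. Substitute $(u_0,u_1)=\tau(y_0,y_1)$ and divide by $\tau$. This gives Mori--Mukai's divisor in a $\PP^2$-bundle over $\PP^1\times\PP^1$.
\end{itemize}

In the three rows $X_d$, the base locus of the equations is the section $u_0=\dots=u_3=0$. Their linear parts along it are independent, so the general intersection is smooth. The section is the only curve on which the nef class $H$ vanishes. Its normal bundle has degree $-2$ and lies in $\bigoplus_{i\le3}\cO(-a_i)$, so it is $\cO(-1)^2$. The anticanonical model thus has one node, and is smoothable by~(A).

Since $F^2=0$, the Euler number of a smooth intersection of two quadrics as above is an affine function of $\sum a_i$, hence of $d$. The rows 2--10 and 2--7 show that it is $2d-32$. Smoothing replaces a two-sphere by a three-sphere, which gives $2d-34$. For $d=12,14,16$ the only family of degree $d$ with this Euler number is $X_d$.

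\section{Projection directed graphs}\label{sec:graph}

For the remaining families we list generators of $P$. Write $N$ multiplicatively, with generators $a,b,c,d$ subject to $abcd=1$, and use capital letters for inverses. We start from five polytopes:
\begin{gather*}
Q=\{b,c,d,ab,ac\},\qquad\text{2--33}=\{a,b,c,d,ab\},\qquad\text{2--35}=\{a,b,c,d,D\},\\
\text{2--34}=\{a,d,D,ab,ac,bc\},\qquad\text{4--11}=\{a,A,b,B,c,C,ab\}.
\end{gather*}
The first is the nodal quadric, and the second is smooth. The others come from Section~\ref{sec:series}. In particular 2--34 is $E_1$, the projection of $\text{2--36}=\{d,D,ab,ac,bc\}$ from the point $[ab,ac,d]$.

Each row of the table adds one generator to an earlier polytope. The generator is written as a product which displays the centre, as in Lemma~\ref{lem:cut}. The row then gives a toric variety $Y$, a diagram on it, and the smoothing of that diagram. Curves and fixed points of $Y$ are named by the product of their ray generators.

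The generators of $\PP^3$ are $a,b,c,d$. The other varieties $Y$ are:
\begin{itemize}
\item the nodal quadrics $Q_0=\{c,d,A,B,ab\}$ and $Q_1=\{a,bc,b,ac,d\}$, and the blow-up $\widetilde Q_0=Q_0\cup\{cd\}$ of the node;
\item the copies $R_0=\{a,A,ab,c,d\}$ and $R_1=\{c,C,a,b,cd\}$ of $\PP^1\times\PP^2$;
\item the copies $S_0=\{a,b,c\}^{\pm1}$ and $S_1=\{a,ab,c\}^{\pm1}$ of $(\PP^1)^3$;
\item the varieties $Y_6[p,q|r,s]$ and $Y_5[p,q,r|s]$ of \S\ref{sec:dP}, generated by $p,q,r,s$ and the inverses of the entries before the bar.
\end{itemize}
Tuples in the last column are multidegrees of rational curves.

{\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{longtable}{lrllclll}\toprule
Family&Deg.&From&Add&Type&$Y$&Diagram&Smoothing\\\midrule\endhead
\bottomrule\endfoot
3--29&50&2--35&$a\cdot D$&c&&&toric\\\midrule
3--31&52&$Q$&$b\cdot ac$&o&&&toric\\
2--30&46&$Q$&$ab\cdot ac\cdot d$&p&$\PP^3$&$ab,ac$&conic\\
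3--23&42&2--30&$ab\cdot d$&l&$\PP^3$&$ab,ac$; mark $C$&conic, point on it\\
3--25&44&2--30&$b\cdot ac$&o&$\PP^3$&$ab,ac$; cut $D$&two lines\\
4--10&40&3--25&$ab\cdot d$&l&$\PP^3$&$ab,ac$; cut $D$; mark $C$&two lines, point on one\\
4--8&36&4--10&$ac\cdot d$&l&$Y_6[b,c|a,d]$&$ab,ac$; cut $D$&$(1,0)$ and $(0,1)$\\
3--18&36&4--10&$a\cdot d$&l&$\PP^3$&$ab,ac,ad$; cut $C,D$&line and conic\\
3--19&38&2--30&$b\cdot c\cdot d$&p&$\PP^3$&$ab,ac$; mark $A$&conic, general point\\
3--16&34&3--19&$b\cdot d$&l&$\PP^3$&$ac,ab,bd$; mark $A$&twisted cubic, point on it\\
3--13&30&3--16&$ac\cdot d$&l&$Y_6[a,b|c,d]$&$ac,ab,bd$&$(2,2)$\\
4--5&32&3--16&$ab\cdot d$&o&$\PP^3$&$ac,ab,bd$; cut $C$; mark $A$&conic, line with a point\\
5--1&28&4--5&$bd\cdot A$&l&$\PP^3$&$ac,ab,bd$; cut $C$; mark $A,A$&conic, line with two points\\
2--28&40&2--30&$a\cdot d$&c&$\PP^3$&$ab,ac,ad$&plane cubic\\
3--14&32&2--28&$b\cdot c\cdot d$&p&$\PP^3$&$ab,ac,ad$; mark $A$&plane cubic, general point\\\midrule
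3--30&50&2--33&$ab\cdot c$&l&$\PP^3$&$ab$; mark $D$&line, point on it\\
4--13&46&3--30&$ab\cdot d$&l&$\PP^3$&$ab$; mark $C,D$&line, two points on it\\
3--26&46&2--33&$b\cdot c\cdot d$&p&$\PP^3$&$ab$; mark $A$&line, general point\\
3--22&40&3--26&$A\cdot c$&c&$R_0$&$b,Ac$&$(0,2)$\\
3--17&36&3--22&$ab\cdot d$&l&$R_0$&$C,b,Ac$&$(1,2)$\\
3--20&38&3--26&$a\cdot c\cdot d$&p&$Q_0$&$a,b$&two lines\\
5--2&36&3--20&$c\cdot d$&o&$\PP^3$&$ab,cd$; mark $A,B$&two lines, two points on one\\
4--6&32&5--2&$ab\cdot d$&l&$R_1$&$A,d,B,ab$&$(2,1)$ and $(1,0)$\\
4--3&28&4--6&$ab\cdot c$&l&$\widetilde Q_0$&$a,D,b,C$&elliptic quartic\\
3--24&42&3--30&$b\cdot c\cdot d$&p&$Y_6[a,d|b,c]$&$ab$&line\\
2--26&34&3--24&$a\cdot c\cdot d$&p&$Y_5[a,b,d|c]$&$ab$&line\\
3--15&32&2--26&$a\cdot c$&o&$Q_0$&$a,D,b$; cut $ac$&line and conic\\
3--21&38&4--13&$b\cdot c\cdot d$&p&$R_0$&$C,b,D$&$(2,1)$\\
2--23&30&3--21&$a\cdot c\cdot d$&p&$Q_0$&$a,D,b,C$&elliptic quartic\\
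2--21&28&2--23&$a\cdot c$&o&$Q_0$&$a,D,b,C$; cut $ac$&rational quartic\\
3--10&26&2--21&$b\cdot d$&o&$Q_0$&$a,D,b,C$; cut $ac,bd$&two conics\\
4--1&24&3--10&$c\cdot d$&o&$S_1$&$B,ac,D,b,bd,d$&elliptic sextic\\
2--20&26&2--21&$a\cdot d$&o&$Y_5[B,C,D|A]$&$ab,ac,ad$&twisted cubic\\
3--7&24&2--20&$b\cdot c$&o&$Y_6[A,d|ab,ac]$&$b,C,ad,B,c,bc$&elliptic sextic\\\midrule
3--28&48&2--34&$a\cdot d$&c&$T_{\text{2--34}}$&$ad$&$\PP^1\times\mathrm{pt}$\\
4--12&44&3--28&$ab\cdot ad$&l&$T_{\text{3--28}}$&$aC$&$\mathrm{pt}\times{}$($-1$)-curve\\
2--29&40&3--28&$ab\cdot bc\cdot d$&p&$Q_1$&$ab,ad$&conic\\
2--25&32&2--29&$ac\cdot bc\cdot d$&p&$\PP^3$&$ab,ac,ad,bc$&elliptic quartic\\
3--11&28&2--25&$bc\cdot d$&l&$\PP^3$&$ab,ac,ad,bc$; mark $A$&elliptic quartic, point on it\\
2--22&30&2--25&$ab\cdot d$&o&$\PP^3$&$ab,ac,ad,bc$; cut $C$&rational quartic\\
3--12&28&2--22&$ac\cdot d$&o&$\PP^3$&$ab,ac,ad,bc$; cut $B,C$&line and twisted cubic\\
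2--19&26&2--22&$b\cdot d$&l&$\PP^3$&$ab,ac,ad,bc,bd$&quintic of genus two\\
2--17&24&2--19&$bc\cdot d$&o&$\PP^3$&these five; cut $A$&elliptic quintic\\
3--6&22&2--17&$a\cdot D$&o&$\PP^3$&these five; $bc$ cut off at $A,D$&line and elliptic quartic\\
$X_{22}$&22&2--17&$ac\cdot d$&o&$\PP^3$&these five; cut $A,B$&rational quintic\\
2--14&20&$X_{22}$&$b\cdot C$&o&$Y_5[A,d,ac|ab]$&$ad,B,c,bc,bC$&elliptic quintic\\\midrule
4--9&38&4--11&$a\cdot c$&l&$S_0$&$ab,ac$&$(0,1,1)$\\
4--7&34&4--9&$B\cdot c$&l&$S_0$&$ab,ac,Bc$&$(1,1,1)$\\
4--4&30&4--7&$A\cdot B$&l&$S_0$&$ab,ac,Bc,AB$&$(1,1,2)$\\
\end{longtable}}

Each row makes two assertions, both verified by inspection. The added product passes the test of Remark~\ref{rem:test}, and every generator of the new polytope appears in the list of Lemma~\ref{lem:diagram}. In the rows 3--29 and 3--31 the polytope is that of the smooth toric Fano threefold itself.

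\begin{example}
Consider the row 2--19. The polytope of 2--22 has generators $a,b,c,d,ab,ac,ad,bc,C,D$. A form with $\varphi(b)=\varphi(d)=1$ has $\varphi(a)=-2-\varphi(c)$, and is admissible exactly when $-1\le\varphi(c)\le0$. The extreme forms equal $1$ on the bases $\{b,d,C\}$ and $\{b,d,bc\}$. So $[b,d]$ is a centre~(l), and the new degree is $26$.

The diagram consists of five edges of the coordinate tetrahedron, and has genus two. The generators $a,b,c,d$ are of the form~(a), and the five edges are of the form~(b). Three edges meet at $C=abd$ and at $D=abc$, so these are of the form~(c).
\end{example}

\begin{lemma}\label{lem:smooth}
Each diagram in the table has a smoothing as described in the last column, for which $X_t$ belongs to the named family. The one exception is the row $X_{22}$, where the anticanonical model of $X_t$ smooths to that family.
\end{lemma}

\begin{proof}
In the rows 2--23 and 4--3 the diagram is cut out by a hyperplane and a quadric. In the rows 4--1, 3--7, and 2--14 it is cut out by two divisors in $|{-\frac12K_Y}|$. In these five cases we move the equations. In the row 2--29 the diagram is a plane conic in $\PP^4$. Pairs consisting of a conic and a quadric through it form an irreducible family, in which we move to a general member.

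In all other rows the diagram lies in the smooth locus of $Y$, and $H^1(\Gamma,g^*T_Y)=0$:
\begin{itemize}
\item For $Y=\PP^3$, a section of $g^*\cO(1)$ is given by arbitrary values at the vertices of the cut diagram. So $h^0=\chi$ and $H^1(g^*\cO(1))=0$. Now use the Euler sequence.
\item In the rows 3--28 and 4--12 the curve has normal bundle $\cO(1)\oplus\cO(-1)$ and $\cO\oplus\cO(-1)$, by the relations $ab\cdot ac\cdot d=a$ and $a\cdot d=ad$.
\item Otherwise $\Gamma$ is a union of trees, and $g^*T_Y$ is globally generated on each component. Indeed, either $Y$ is homogeneous, or the curves are lines on a quadric, or they come from lines of $\PP^3$ through at most one blown-up point.
\end{itemize}
Hence $g$ deforms without obstruction to a map from a smooth curve to $Y_t$, and the marks can follow it.

The deformed curve can be taken general of its type. On $\PP^3$ this is because non-special curves of given degree and genus form an irreducible family. On the other homogeneous $Y_t$ it follows from~(C). On $V_5$ we get a line, or a rational cubic spanning $\PP^3$. On $\PP^1\times\PP^2$ and $\PP^1\times\mathbb{F}_1$, in the rows 3--28 and 4--12, the anticanonical degree forces the stated curve.

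The last column now gives a standard blow-up description of the family~\cite{MM,IP99}. For $X_{22}$, the anticanonical model is terminal of rank one and degree $22$ by~(B), and we apply~(A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:cut}, \ref{lem:diagram}, and~\ref{lem:smooth}, each row of the table is a projection onto a degeneration of the named family.

One link was postponed in \S\ref{sec:plane}. In the polytope of 3--14 the edge $[A,b]$ is a centre~(c), with ends $[A,b,c]$ and $[A,b,d]$. Let $w,x,y,z$ be the coordinates of $\PP^3$ belonging to $a,b,c,d$. The quartics that survive the projection are
\[
w\cdot\{x,y,z\}\cdot\bigl(W_0\cup\{wx,\ xyz/w\}\bigr).
\]
This is $E_0'$, the degeneration of 3--9.

Sections~\ref{sec:dP}--\ref{sec:fib} treat $13$, $5$, $10$, and $19$ families, and the table treats $49$. With $Q$ and 2--33, each of the $98$ very ample families has received exactly one degeneration. Only the families~\eqref{five} were not obtained by a projection, and the projections of type~(c) end exactly at the families~\eqref{ten}. This proves (i) and~(ii). Part~(iii) is Proposition~\ref{prop:LG}.
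\end{proof}

\end{document}
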